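\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fr}[1]{\|#1\|_{\mathbb T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{A polynomial lower bound for online hypercube packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online packing of $d$-dimensional cubes into unit cubes, with no
restriction on the number of open bins. We prove that every algorithm,
deterministic or randomized, has asymptotic competitive ratio at least $d^{c}$
for all large $d$, where $c>0$ is an absolute constant. Since ratio
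$O(d/\log d)$ is achievable, the optimal ratio is $d^{\Theta(1)}$. The lower
bounds previously published for this problem are smaller than $2$.
\end{abstract}

\section{Introduction}

In $d$-dimensional hypercube packing, the items are cubes with rational sides in
$(0,1]$, and the bins are copies of $[0,1]^d$. Items are placed parallel to the
axes, and items sharing a bin must have disjoint interiors. The goal is to use
few bins. An online algorithm fixes the bin and the position of each item before
it sees the next one. The case $d=1$ is classic bin packing, and the case $d=2$
is square packing.

Let $ALG(I)$ be the number of bins that an algorithm uses for an input $I$ (the
expected number, if it is randomized), and let $OPT(I)$ be the smallest possible
number. The asymptotic competitive ratio, which we simply call the
\emph{competitive ratio}, is
\[
\limsup_{Q\to\infty}\ \sup\{ALG(I)/Q:\ OPT(I)=Q\}.
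\]
The dimension is fixed in this limit, so an additive term depending on $d$ is
of no help in proving lower bounds.

Coppersmith and Raghavan \cite{CR} proved a lower bound of $4/3$ for every
$d\ge2$, and larger constants were obtained in \cite{SS,ESsq,Blitz}. For squares,
Balogh, B\'ek\'esi, D\'osa, Epstein and Levin \cite{BBDEL} used adaptive inputs
to prove a lower bound above $1.75$. Epstein and Mualem \cite{EM} gave
algorithms with ratios $2.0885$ for $d=2$ and $2.5735$ for $d=3$. For general
$d$, Epstein and van Stee \cite{ES} gave an algorithm with ratio $O(d/\log d)$.

Stronger lower bounds are known for restricted algorithms. For algorithms of
Harmonic type there is a lower bound that tends to $3$ as $d$ grows
\cite{Blitz}. For bounded space algorithms, which keep only a constant number
of bins open, Kohayakawa, Miyazawa and Wakabayashi \cite{KMW} showed that
$\Theta(d/\log d)$ is the right order. Their input does not affect an algorithm
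that may keep bins open, since such an algorithm can reserve room for later
items. To our knowledge, the published lower bounds for unrestricted algorithms
are below $2$ in every dimension. They leave open whether the ratio grows with
the dimension at all. We show that it grows polynomially.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that, for every sufficiently large $d$,
every online algorithm for $d$-dimensional hypercube packing, deterministic or
randomized, has competitive ratio at least $d^c$.
\end{theorem}

Together with \cite{ES}, this shows that the optimal ratio is $d^{\Theta(1)}$.
Our exponent is very small, and the theorem gives no improvement in small
dimensions.

The proof goes as follows. Cubes of side $(1-g)/k$, for a tiny $g$, fit into a
bin as a grid of $k^d$ cubes, with slack $g$ in every coordinate. We use many
types of cubes, with different values of $k$. In Section \ref{sec:sizes} we
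choose these values so that, near one particular point of $[0,1]$, the grids of
any two types $u,v$ almost meet. The scaled offsets $c_{uv}$ at which they miss
each other follow an alternating bilinear form of bounded rank. Give each cube a
real mark $z$, which measures how many of its coordinates lie to the left of
that point. In Section \ref{sec:off} we arrange the cubes so that cubes of types
$u$ and $v$ collide only if their marks differ by about $c_{uv}$. In Section
\ref{sec:arb} we prove a converse, which applies to every packing. In Section
\ref{sec:input} we construct a random input for which a good choice of marks
exists but cannot be found online.

Several ingredients come from earlier work. Lower bounds for online vector
packing were derived from online coloring in \cite{ACKS,BC,BEL}. Our basic step
is a version of the hidden coloring of Halld\'orsson and Szegedy \cite{HS}.
Iterating such a step inside a fixed family of polynomial size is an idea of
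Bartal, Fiat and Leonardi \cite{BFL}. Separating typical cubes of different
types by the statistics of their coordinates is related to \cite{KMW}, and
avoiding differences digit by digit is in the spirit of Ruzsa \cite{Ruzsa}. We
also use conservative scales \cite{FS} and the Efron--Stein decomposition
\cite[Chapter 8]{OD}.

We write $e(x)=\exp(2\pi\mathrm{i}x)$, and $\fr x$ for the distance from $x$ to
$\Z$. We use two classical results from number theory.

\begin{theorem}\label{nt}
(i) (Fundamental lemma of the sieve, \cite[Theorem 2.5]{HR}.) There are absolute
constants $c,C>0$ such that the following holds for $y\ge2$. If an arithmetic
progression has at least $y^C$ terms, and its difference has no prime factor up
to $y$, then at least a $c/\log y$ fraction of its terms have no prime factor up
to $y$.

(ii) (Van der Corput, \cite[Theorems 5.9, 5.11, 5.13]{Tit}.) Let $m\ge2$. If $f$
is real and smooth on an interval of length $H\ge1$, and
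$\nu\le|f^{(m)}|\le2\nu$ there, then the sum of $e(f(j))$ over the integers of
the interval is
\[
O_m\big(H\nu^{1/(2^m-2)}+H^{1-2^{2-m}}\nu^{-1/(2^m-2)}\big).
\]
\end{theorem}

\section{The item sizes}\label{sec:sizes}

Fix an integer $r\ge1$. In Sections \ref{sec:sizes}--\ref{sec:arb}, implied
constants may depend on $r$. Let $1/\eps$ be a sufficiently large integer, and
let
\[
R=\eps^{-9},\qquad \cW=(R^{-1}\Z\cap[-1,1])^{2r}.
\]
For $w=(p,q)$ and $w'=(p',q')$ in $\R^r\times\R^r$, let
$\omega(w,w')=\ip p{q'}-\ip{p'}q$.

The set $\cU=\{1,\dots,N\}$ of \emph{types} is a disjoint union of sets $\cU_w$,
$w\in\cW$, each of size $\eps^{-3}$. For $u\in\cU_w$ we write $w_u=(p_u,q_u)=w$.
Let $T=N^{C_0}$, where $C_0$ is a large integer depending only on $r$. Define
\begin{align*}
&P=T^{40},\qquad \theta=R^2/P,\qquad H=P^{r+1},\qquad
 \Pi\text{ a prime in }[T^2H^2/\theta,\,2T^2H^2/\theta],\\
&m_0=\eps^{-4}H\Pi,\qquad D_0=4m_0H,\qquad M=T^{100}D_0^2,\qquad
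 A\text{ a prime in }[M,2M],\\
&a_0=Am_0,\qquad \mu=M+1/A,\qquad \eta=\theta/(\mu a_0^2),\qquad g=T\eta,\\
&\ell_0=T^{17}\theta/D_0,\qquad \Lambda=T^5a_0/\eta^2 .
\end{align*}
The dimension $d$ is any integer with
\begin{equation}\label{dim}
T^3\le d\mu\eta^2\le T^4 .
\end{equation}
We have $T^{-40}\le\theta\le T^{-39}$. All these parameters and their inverses
are at most $T^{C_1}$, where $C_1$ depends on $r$ but \emph{not} on $C_0$. We may
therefore choose $C_0$ last, so that $T$ exceeds any power of $N$ that occurs
below.

For every type $u$ choose $j_u,j'_u\in\{0,\dots,H-1\}$ and
$j''_u\in\{1,\dots,T^2\}$, uniformly and independently. Let
\[
b_u=H+\sum_{i=1}^rRp_{u,i}P^i+j''_u,\qquad
m_u=m_0+\Pi j_u+\Big\lfloor\Pi\sum_{i=1}^rRq_{u,i}P^{-i-1}\Big\rfloor+j'_u,
\]
\[
a_u=Am_u+b_u,\qquad k_u=Ma_u+m_u .
\]
A cube of type $u$ has side $s_u=(1-g)/k_u$. The \emph{grid} of $u$ is
$\{i/k_u:0\le i\le k_u\}$. Put $\alpha_u=a_0/a_u$ and $\mu_u=k_u/a_u$. Then
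$H/2\le b_u\le 2H$ and $\mu_u=\mu-b_u/(Aa_u)$, and
\begin{equation}\label{sizes}
\alpha_u=1+O(\eps^4),\qquad a_uk_v=(1+O(\eps^4))\frac\theta\eta,\qquad
\Big|\frac{\mu_u}\mu-1\Big|\le\frac{\eta D_0}\theta .
\end{equation}

Let $D_{uv}=a_uk_v-a_vk_u=b_um_v-b_vm_u$, so that $|D_{uv}|\le D_0$. The relative
position of two grids is described by the following identity. If $x=i/k_u$,
$x'=i'/k_v$ and $n=ia_v-i'a_u$, then
\begin{equation}\label{off}
x-x'=\frac{xD_{uv}+n}{a_uk_v}.
\end{equation}

Expand $b_um_v/\Pi$ modulo $1$. The product of $Rp_{u,i}P^i$ and
$Rq_{v,i'}P^{-i'-1}$ is an integer if $i>i'$, and so are the products of $H$ with
the latter terms. The products with $i=i'$ add up to $\theta\ip{p_u}{q_v}$. The
remaining non-integral terms add up to $O(\theta/T^2)$. Hence
\begin{equation}\label{form}
D_{uv}/\Pi\equiv\theta\,\bar\omega_{uv}\pmod 1,\qquad\text{where }
|\bar\omega_{uv}-\omega(w_u,w_v)|\le1/T .
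\end{equation}
The number $\bar\omega_{uv}$ does not depend on $j_u$ or $j_v$. We define the
\emph{offsets}
\[
c_{uv}=-c_{vu}=\alpha_u\alpha_v\bar\omega_{uv},\qquad\text{so that}\qquad
\eta c_{uv}=\frac{\theta\bar\omega_{uv}}{\mu a_ua_v}.
\]

A \emph{special point} is a number $x^*=i/Q+f/\Pi$ with $f=j/Q$, where $i,j,Q$
are integers, $1\le Q\le T^6$ and $|j|\le T^{15}$. Its \emph{multiplier} $f$ is
determined by $x^*$. Distinct special points are at least $1/(T^{12}\Pi)$ apart,
which is much more than $\ell_0$. A \emph{mesh point} is a multiple of
$\theta/D_0$ in $[0,2]$. A type $u$ is \emph{active} if $a_u$ has no prime factor
up to $N^3$. Only active types will be presented to the algorithm. Finally, let
\[
\Xi(y)=\int_0^1e\Big(\frac y{1+\eps^4x}\Big)\,dx .
\]
Integration by parts gives $|\Xi(y)|=O(1/(\eps^4|y|))$.

\begin{lemma}\label{choice}
There is a constant $L$, depending only on $r$, and a choice of the numbers
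$j_u,j'_u,j''_u$, for which the following hold.
\begin{enumerate}
\item[(i)] $|D_{uv}|\ge D_0/T$ for all $u\ne v$.
\item[(ii)] An $\Omega(1/\log N)$ fraction of every $\cU_w$ is active, and the
numbers $a_u$ of the active types are pairwise coprime.
\item[(iii)] For every mesh point $x$ at distance at least $\ell_0$ from all
special points, there is a set $C(x)$ of at most $L$ types that meets every pair
$\{u,v\}$ of distinct types with $\fr{xD_{uv}}\le2T^5\theta$.
\item[(iv)] Let $u,u'\in\cU$ and $w\in\cW\setminus\{w_u,w_{u'}\}$, and put
$\Delta=\alpha_u\omega(w_u,w)-\alpha_{u'}\omega(w_{u'},w)$. If
$|\Delta|\ge\eps^2$ and $|\lambda|\le\Lambda$, then
\[
\avg_{v\in\cU_w}e(\lambda(c_{uv}-c_{u'v}))=\Xi(\lambda\Delta)+O(\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each property holds with probability $1-o(1)$.

(i) Increasing $j_v$ by one changes $D_{uv}$ by at least $H\Pi/2$. So a given
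pair fails with probability at most $16\eps^{-4}/T+1/H$.

(ii) As $j_u$ varies, $a_u$ runs through a progression with difference $A\Pi$.
The first claim follows from Theorem \ref{nt}(i) and the Chernoff bound. An
active $a_u$ has $O(\log T)$ prime factors. They all exceed $N^3$, and $A$ is not
among them. Each of them divides $a_v$ with probability at most $N^{-3}+1/H$; for
the prime $\Pi$ use $j'_v$, and for the others use $j_v$. A union bound proves
the second claim.

(iii) The number $b_u$ has $T^{o(1)}$ divisors, and a divisor larger than $T$
divides $b_v$ with probability at most $2/T$. We may thus fix all $j''_u$ so that
$\gcd(b_u,b_v)\le T$ for $u\ne v$.

Let $\vartheta=2T^5\theta$. We use a standard observation of Vinogradov: if
$\fr{yj-\gamma}\le\vartheta$ for more than $H/T$ integers $j\in[0,H)$, then
\begin{equation}\label{vin}
\fr{Qy}\le 32T^2\vartheta/H\qquad\text{for some }1\le Q\le2T .
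\end{equation}
Indeed, two of these integers differ by some $Q\le2T$, so
$\delta=\fr{Qy}\le2\vartheta$. If $\delta>0$, each residue class modulo $Q$
contains at most $(H\delta/Q+2)\cdot4\vartheta/\delta$ of them. Hence
$H/T\le4\vartheta H+8Q\vartheta/\delta$, and \eqref{vin} follows.

Fix a mesh point $x$ as in (iii). Call $u$ \emph{resonant} if, for some $\gamma$,
more than a $1/T$ fraction of the pairs $(j,j')\in\{0,\dots,H-1\}^2$ satisfy
$\fr{xb_u(\Pi j+j')-\gamma}\le\vartheta$. In this case \eqref{vin} applies both
to $y=xb_u\Pi$ and to $y=xb_u$.

Suppose that two types $u,u'$ are resonant. Let $Q\le T^6$ be the product of
$\gcd(b_u,b_{u'})$ and the four numbers given by \eqref{vin}. Let $b,b'$ be
$b_u,b_{u'}$ divided by their gcd. For $y\in\{Qx,Qx\Pi\}$, both $\fr{yb}$ and
$\fr{yb'}$ are at most $512T^{10}\theta/H$. So $y$ is close to a fraction with
denominator $b$ and to one with denominator $b'$, and these fractions differ by
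less than $1/(bb')$. They are therefore equal, and since $b,b'$ are coprime they
are an integer. As $b\ge H/(2T)$, we get $\fr y\le T^{12}\theta/H^2$.

It follows that $Qx=i+j_*/\Pi$ with $i\in\Z$, $|j_*|\le2T^{14}$ and
$\fr{j_*}\le T^{12}\theta/H^2$. Thus $x$ is within
$T^{12}\theta/(H^2\Pi)<\ell_0$ of a special point, a contradiction. So at most
one type is resonant.

If $u$ is not resonant, the choice of $j_v,j'_v$ gives
$\fr{xD_{uv}}\le\vartheta$ with probability at most $1/T$. For disjoint pairs
these events are independent. The probability that some mesh point has $L'$
disjoint such pairs is at most $3T^{2C_1}(N^2/T)^{L'}$, which is $o(1)$ for
$L'=4C_1+1$. Let $C(x)$ be the union of a maximal family of disjoint such pairs,
and let $L=2L'$.

(iv) Fix all random choices except $j_v$, $v\in\cU_w$. For each such $v$ we have
$\lambda(c_{uv}-c_{u'v})=y\alpha_v$, where $y=\lambda(\Delta+O(1/T))$ does not
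depend on $j_v$. Moreover $\alpha_v=X/(X+j_v+j_*)$, where $X=\eps^{-4}H$ and
$j_*=O(1)$ is fixed.

If $|y|\le\sqrt X$, comparison with the integral gives
$\E\,e(y\alpha_v)=\Xi(y)+O(X^{-1/2})$. Otherwise choose $m\ge2$ with
$X^{-3/2}\le|y|X^{-m}\le X^{-1/2}$. This $m$ is bounded in terms of $C_1$. Since
$X\le H^{1.1}$, Theorem \ref{nt}(ii) gives $\E\,e(y\alpha_v)=O(H^{-\kappa})$,
with $\kappa>0$ independent of $C_0$. In both cases
$\E\,e(y\alpha_v)=\Xi(y)+O(\eps)$.

Also $\Xi(y)=\Xi(\lambda\Delta)+O(\eps)$. For $|\lambda|\le\eps^{-7}$ the two
arguments are close, and for larger $|\lambda|$ both values are $O(\eps)$.

The average in (iv) has $\eps^{-3}$ independent terms. By Hoeffding's
inequality, it differs from its mean by more than $\eps$ with probability
$\exp(-\Omega(1/\eps))$. Take a union bound over $u,u',w$ and
$\lambda\in\eps^2\Z$; there are $\eps^{-O(1)}$ cases. The other values of
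$\lambda$ follow, as $c_{uv}=O(1)$.
\end{proof}

We fix such a choice from now on.

\section{Offline packings}\label{sec:off}

Two cubes \emph{overlap} if their interiors intersect.

\begin{lemma}\label{offline}
For every active type $u$ there is a family of at least $k_u^d/2$ non-overlapping
cubes of type $u$ in $[0,1]^d$, each with a real \emph{mark}, such that the
following holds. If a cube of type $u$ with mark $z$ overlaps a cube of type
$v\ne u$ with mark $z'$, then $z'-z=c_{uv}+O(1/T)$.
\end{lemma}

\begin{proof}
For $1\le v\le N$ let $J_v=1/\Pi+[4(v-1)/\mu,\,4v/\mu)$. Let $\phi_u$ be $0$ to
the left of these intervals and $g$ to their right. On $J_v$ let it be
$(v-1)g/N$ if $v\ne u$, and $ug/N$ if $v=u$. This function is nondecreasing.
For $1\le i\le k_u$, \emph{slot} $i$ of $u$ is the interval
$[(i-1)s_u,\,is_u]+\phi_u(i/k_u)$. The products of $d$ slots are $k_u^d$
non-overlapping cubes in the bin. For such a cube, let $X_u(i)$ be the fraction
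of coordinates in which its slot is at most $i$, minus $i/k_u$.

Consider an ordered pair $(u,v)$ of distinct active types. Let $n$ be the integer
with $D_{uv}/\Pi+n=\theta\bar\omega_{uv}$. Since $a_u$ and $a_v$ are coprime,
there are $i,i'$ with $ia_v-i'a_u=n$ such that $x=i/k_u$ is in the middle half of
$J_u$. Let $x'=i'/k_v$. We have $|(x-1/\Pi)D_{uv}|\le4ND_0/\mu\le\theta/T$, so
\eqref{off} gives
\[
x-x'=\eta\,(c_{uv}+O(1/T)).
\]
This is much smaller in absolute value than $g/N$. Slot $i+1$ of $u$ starts at
$x(1-g)+ug/N$. Slot $i'$ of $v$ ends earlier, at $x'(1-g)+(u-1)g/N$. So if a cube
of type $u$ overlaps a cube of type $v$, then in every coordinate where the
latter has slot at most $i'$, the former has slot at most $i$. Therefore
\begin{equation}\label{count}
X_v(i')-X_u(i)\le x-x'.
\end{equation}

Over all ordered pairs, at most $2N$ indices $i$ were selected for each type $u$.
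Let $i_u=\lfloor k_u/\Pi\rfloor$. For a random product of slots,
$X_u(i)-X_u(i_u)$ has mean zero and variance at most $5N/(\mu d)$. By \eqref{dim}
and Chebyshev's inequality, at least half of the cubes satisfy
$|X_u(i)-X_u(i_u)|\le\eta/T$ for all selected $i$. Keep these cubes, with the
mark $X_u(i_u)/\eta$. Now \eqref{count} gives $z'-z\le c_{uv}+O(1/T)$, and the
pair $(v,u)$ gives the opposite inequality.
\end{proof}

\section{Arbitrary packings}\label{sec:arb}

We now prove a converse of Lemma \ref{offline}. We work with functions of
$(\mathbf x,z)\in[0,1]^d\times\R/T\Z$. Integrals, inner products and norms refer
to the uniform probability measure. Translations, convolutions and Fourier
expansions act on $z$ only, and we write
$\tau_cF(\mathbf x,z)=F(\mathbf x,z-c)$. The \emph{load} of type $u$ in a bin is
the number of its cubes there, divided by $k_u^d$.

\begin{lemma}\label{converse}
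One can assign to every type $u$ and every bin packed with cubes of active types
a function $F_u$ with values in $[0,1]$, depending only on $u$ and on the
positions of the cubes of type $u$ in this bin, such that the following hold.
\begin{enumerate}
\item[(a)] $\int F_u$ is at least one third of the square of the load of $u$.
\item[(b)] The frequencies $|\lambda|>\Lambda$ contribute $O(1/T)$ to
$\|F_u\|^2$.
\item[(c)] For disjoint nonempty sets $U,V\subseteq\cU$,
\[
\avg_{u\in U,\,v\in V}\ip{F_v}{\tau_{c_{uv}}F_u}
=O\big(1/T+|U|^{-1/2}+|V|^{-1/2}\big).
\]
\end{enumerate}
\end{lemma}

For inactive types we take $F_u=0$. In the rest of this section all types are
active. The plan is to enlarge each cube to roughly a cell of its grid, after
moving the grid points slightly so that the enlarged cubes stay disjoint. The
variable $z$ controls the movement near special points. Elsewhere only few pairs
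of grids come close, and we handle them with auxiliary variables that are later
averaged out.

\subsection{Moving the grid points}

Let $\sigma=T^{18}\eta$. Join two grid points, of any types, if their distance is
at most $4\sigma$, and call the connected components \emph{clusters}. A cluster
$\Gamma$ contains at most one point of each type and has diameter at most
$4N\sigma$. Let $x_\Gamma$ be its leftmost point. The cluster is \emph{special}
if $x_\Gamma$ is within $2\ell_0$ of a special point.

Let $x$ be within $3\ell_0$ of a special point $x^*=i/Q+f/\Pi$, and let
$n\in\Z$. By \eqref{form}, for some integer $n'$,
\[
xD_{uv}+n=f\theta\bar\omega_{uv}+(x-x^*)D_{uv}+n'/Q .
\]
The first term is $O(T^{15}\theta)$, and the second is at most $3T^{17}\theta$ in
absolute value. Using Lemma \ref{choice}(i), we obtain for $u\ne v$
\begin{align}
|xD_{uv}+n|<T^{-7}&\ \Longrightarrow\ x^*D_{uv}+n=f\theta\bar\omega_{uv},
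\label{sp1}\\
|x-x^*|\ge\ell_0/2&\ \Longrightarrow\ |xD_{uv}+n|>2T^5\theta.\label{sp2}
\end{align}

Let $\zeta$ be the continuous $1$-periodic function with $\zeta(y)=y$ for
$|y|\le3T\theta$, with $\zeta(y)=0$ for $6T\theta\le|y|\le1/2$, and linear in
between. For $u<v$ and a non-special cluster $\Gamma$, let
\[
\delta_{uv}(\Gamma)=\zeta(xD_{uv})/(a_uk_v),
\]
where $x$ is the point of $u$ in $\Gamma$ if there is one, and $x=x_\Gamma$
otherwise. Note that $|\delta_{uv}(\Gamma)|\le4T\eta$.

For a mesh point $x$, let $\Theta_x$ be the piecewise linear function that is $1$
at $x$ and $0$ at the other mesh points. Let $\cN$ be the set of all
$\nu=(\{u,v\},C)$, where $u<v$ and $C\subseteq\cU$ has at most $L$ elements. Then
$|\cN|\le T$. Define
\[
\phi_\nu(\Gamma)=\delta_{uv}(\Gamma)\sum_{x:\ C(x)=C}\Theta_x(x_\Gamma).
\]
For a fixed pair $\{u,v\}$, the sum of these over $C$ is $\delta_{uv}(\Gamma)$.

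A \emph{control} is a pair $(z,y)\in[0,T)\times[0,T^2)^{\cN}$. It moves a grid
point $x$ of type $u$, lying in the cluster $\Gamma$, to
\[
\beta_u(x)=
\begin{cases}
x+\vartheta_\Gamma\big((x-x^*)(\mu_u/\mu-1)+f\eta z\big)
 &\text{if $\Gamma$ is special},\\[2pt]
x+\sum_\nu y_\nu\phi_\nu(\Gamma)&\text{otherwise}.
\end{cases}
\]
In the first case $x^*$ is the nearby special point, $f$ is its multiplier, and
$\vartheta_\Gamma=\min\{1,\,2-|x_\Gamma-x^*|/\ell_0\}$.

The movement $\beta_u(x)-x$ is at most $4T^{17}\eta\le\sigma$ in the first case,
and at most $4T^4\eta$ in the second. It vanishes at $0$ and $1$, which are
special points with multiplier zero.

The movements of consecutive grid points of $u$ differ by at most $\varrho/k_u$,
where $\varrho=T^5\eta D_0/\theta$. In the first case this follows from
\eqref{sizes} and the slope $1/\ell_0$ of the cutoff. In the second case each
$\phi_\nu$ changes by $O(T\eta D_0/(\theta k_u))$, and $\sum y_\nu\le T^3$. Where
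the two cases meet, the cutoff goes to zero and all $\delta_{uv}$ vanish by
\eqref{sp2}. By \eqref{dim} and the choice of $M$,
\begin{equation}\label{small}
\varrho^2d\le1/T,\qquad(\varrho+g)k_u\le1/T .
\end{equation}

Different types will use different controls. Let $\cN_{uv}$ consist of those
$\nu\in\cN$ whose set $C$ meets $\{u,v\}$. For $u<v$, a control $(z,y)$ of $u$
and a control $(z',y')$ of $v$ are \emph{matched} if $z'=z+c_{uv}$ and, for every
$\nu\in\cN_{uv}$, we have $y'_\nu=y_\nu+1$ if the pair of $\nu$ is $\{u,v\}$, and
$y'_\nu=y_\nu$ otherwise. The coordinates outside $\cN_{uv}$ are unrestricted.

\begin{lemma}\label{order}
Let $x,x'$ be grid points of types $u<v$, moved by matched controls. If
$x\le x'+2g$ then $\beta_u(x)\le\beta_v(x')$, and if $x'\le x+2g$ then
$\beta_v(x')\le\beta_u(x)$.
\end{lemma}

\begin{proof}
Points of different clusters are more than $4\sigma$ apart and keep their order.
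So let $x,x'\in\Gamma$, and let $n$ be as in \eqref{off}.

Suppose that $\Gamma$ is special. Then $|xD_{uv}+n|=O(NT^{18}\theta)$, so
\eqref{sp1} applies, and
\[
\frac{(x-x^*)\mu_u-(x'-x^*)\mu_v}\mu=\frac{n+x^*D_{uv}}{\mu a_ua_v}
=f\eta c_{uv}.
\]
As $z'-z=c_{uv}$, this gives
$\beta_u(x)-\beta_v(x')=(1-\vartheta_\Gamma)(x-x')$. If $\vartheta_\Gamma=1$,
the moved points coincide. Otherwise $|x-x'|>2g$ by \eqref{sp2}, and the order is
kept.

Suppose that $\Gamma$ is not special. If $|xD_{uv}+n|>T^5\theta$, then
$|x-x'|>T^5\eta/2$. This exceeds $2g$ and twice the largest movement, so we are
done. Otherwise $\fr{\bar xD_{uv}}\le2T^5\theta$ for every mesh point $\bar x$
with $\Theta_{\bar x}(x_\Gamma)\ne0$. By Lemma \ref{choice}(iii), every $\nu$
with $\phi_\nu(\Gamma)\neq0$ is then in $\cN_{uv}$. Hence
\[
\beta_u(x)-\beta_v(x')=x-x'-\delta_{uv}(\Gamma).
\]
By \eqref{off} and the definition of $\zeta$, the right side lies between $0$ and
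$x-x'$, and it is zero if $|x-x'|\le2g$.
\end{proof}

\subsection{Images of cubes}

Fix a control for $u$. Extend $\beta_u$ to a continuous map on $[0,1]$ as
follows. It equals $\beta_u(x)$ within distance $g$ of a grid point $x$ of $u$.
It is the identity at distance at least $2\sigma$ from the grid of $u$. It is
linear in between. This map is nondecreasing, has slope at most $4$, and moves
points by at most $2\sigma$. Comparing it at $p$ and at $p+1/k_u$ shows that it
maps every interval of length $s_u$ to one of length $(1+O(\varrho+g))/k_u$.

Let $I\subseteq[0,1]$ have length $s_u$. An endpoint of $I$ is \emph{exposed} if
it is more than $g$ away from the grid of $u$, but within $8\sigma$ of the grid
of another type. The \emph{image} $I^\circ$ is $\beta_u(I)$, shortened by
$4\sigma$ at each exposed end. The image of a cube is the product of the images
of its $d$ intervals. Non-overlapping cubes of the same type have non-overlapping
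images, since $\beta_u$ is monotone.

\begin{lemma}\label{disjoint}
Under matched controls, non-overlapping cubes of different types $u,v$ have
non-overlapping images.
\end{lemma}

\begin{proof}
In some coordinate, the interval of one cube ends at $p$ and the interval of the
other starts at $p'\ge p$. We show that their images are in the same order. This
is clear if $p'-p\ge4\sigma$, or if each of $p,p'$ is at least $2\sigma$ away
from its own grid. If each is within $g$ of its own grid, it follows from Lemma
\ref{order}. In the remaining case, one of the two endpoints is more than $g$
away from its own grid, and the other is within $2\sigma$ of its own grid. The
former is then exposed, and shortening by $4\sigma$ makes up for both movements.
\end{proof}

\begin{lemma}\label{rows}
Give an interval $I$ of length $s_u$ the weight $1/(k_u^2|I^\circ|)$. Every
family of non-overlapping intervals of this length in $[0,1]$ has total weight at
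most $1+1/d$.
\end{lemma}

\begin{proof}
Write $k=k_u$. The family has $k-j$ intervals for some $j\ge0$. If $j=0$, all
endpoints are within $g$ of the grid of $u$, and the images are the cells of the
moved grid. Their lengths are $(1+\delta_i)/k$, where $|\delta_i|\le\varrho$ and
$\sum\delta_i=0$. The total weight is at most $1+2\varrho^2\le1+1/d$.

Now let $j\ge1$, and let $n_e$ be the number of exposed endpoints. The total
weight is at most
\begin{equation}\label{weight}
1-j/k+O(\varrho+g)+O(\sigma n_e).
\end{equation}
The length left uncovered by the family is at most $j/k+g\le2j/k$.

Fix $v\ne u$, and let $0<i<a_u$. For every $i'$ we have $ia_v-i'a_u\neq0$, by
coprimality, and $|(i/k)D_{uv}|\le1/2$. By \eqref{off}, the distance from $i/k$
to every multiple of $1/k_v$ is at least $1/(2a_uk_v)$. Suppose that two
intervals of the family are $i$ places apart, and that both left endpoints are
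within $8\sigma$ of the grid of $v$. Then the uncovered length between them is at
least
\[
\frac1{2a_uk_v}-16\sigma-g\ge\frac1{4a_uk_v}.
\]
Hence the number of left endpoints within $8\sigma$ of the grid of $v$ is at most
$1+k/a_u+8ja_uk_v/k=O(ja_0)$. The same holds for right endpoints. Thus
$\sigma n_e=O(\sigma Nja_0)=O(j/(Tk))$. By \eqref{small}, the expression
\eqref{weight} is less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{converse}]
Let $G_u(\mathbf x,z,y)$ be the indicator that $\mathbf x$ lies in the image,
under the control $(z,y)$, of a cube of type $u$ in the bin. Let $F_u$ be the
average of $G_u$ over $y$.

(a) Fix a control. In each coordinate, let $h(p)$ be the largest total weight of
a non-overlapping family of intervals of these cubes inside $[0,p]$. Replace each
interval $[p,p']$ by $[h(p),h(p')]$, whose length is at least the weight of
$[p,p']$. By Lemma \ref{rows}, the cubes become non-overlapping boxes in
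$[0,1+1/d]^d$. So if their images have volumes $V_1,\dots,V_n$, then
$\sum_i1/(k_u^{2d}V_i)\le(1+1/d)^d<3$. The Cauchy--Schwarz inequality gives
$\sum_iV_i\ge(n/k_u^d)^2/3$.

(b) Changing $z$ by $\delta$ inside $[0,T)$ moves the faces of the images by at
most $|\delta|$, and all sides of the images are at least $1/(2k_u)$. Hence
\[
\|F_u-\tau_\delta F_u\|^2\le\int|F_u-\tau_\delta F_u|=O(dk_u|\delta|).
\]
Average over $\delta\in[0,1/\Lambda]$ and use Parseval's identity. The claim
follows, as $dk_u/\Lambda=O(1/T)$.

(c) Consider types $u<v$. Choose $\mathbf x$ and $(z,y)$ uniformly. Define
$(z',y')$ by the equations for matched controls, taken modulo $T$ and $T^2$, and
choose the unrestricted coordinates of $y'$ uniformly and independently. A
reduction modulo $T$ or $T^2$ occurs with probability $O(1/T)$. So Lemma
\ref{disjoint} gives
\[
\E\,[G_u(\mathbf x,z,y)\,G_v(\mathbf x,z',y')]=O(1/T).
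\]

Write $G_u=\sum_{S\subseteq\cN}G_u^S$ for the Efron--Stein decomposition in the
variables $y$. That is, $G_u^S$ depends only on $\mathbf x$, $z$ and
$(y_\nu)_{\nu\in S}$, and it has mean zero in each $y_\nu$, $\nu\in S$. Then
$G_u^\emptyset=F_u$ and $\sum_S\|G_u^S\|^2\le1$. In the expectation above, only
products $G_u^SG_v^S$ with $S\subseteq\cN_{uv}$ contribute. Therefore
\[
\ip{F_v}{\tau_{c_{uv}}F_u}\le O(1/T)
+\sum_{\emptyset\ne S\subseteq\cN_{uv}}\|G_u^S\|\,\|G_v^S\| .
\]
By symmetry, this also holds for $u>v$.

For every nonempty $S\subseteq\cN$, fix one of its members and let $C_S$ be the
set $C$ of this member. If $S\subseteq\cN_{uv}$, then $v\in C_S$ or $u\in C_S$.
Since $|C_S|\le L$, the Cauchy--Schwarz inequality gives
\[
\sum_{u\in U,\,v\in V}\ \sum_{S:\,v\in C_S}\|G_u^S\|\,\|G_v^S\|
\le(L|U|)^{1/2}(|U||V|)^{1/2}.
\]
The terms with $u\in C_S$ are bounded in the same way. Dividing by $|U||V|$
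proves (c).
\end{proof}

\section{The input}\label{sec:input}

In this section we prove Theorem \ref{main}. Let $\chi$ be an even integer, and
put $n=\binom\chi{\chi/2}$ and $K=(10\chi)^5$. We take $\chi$ so large that
\begin{equation}\label{chi}
\frac1n+\frac{2\chi}{\sqrt n}\le\frac1{8K^2}.
\end{equation}
Let $B\ge4K^6$ be an integer that is sufficiently large in terms of $\chi$, and
let $h=nB^9$. For a large even integer $t$, we use the types of Section
\ref{sec:sizes} with
\[
r=3h^2,\qquad \eps=h^{-t}.
\]
From now on $C$ denotes absolute constants, while constants implied by
$O(\cdot)$ and $\Omega(\cdot)$ may depend on $\chi$ and $B$.

The input is generated by a depth-first traversal of a complete $h$-ary tree of
depth $t$. The children of a node have indices $1,\dots,h$ and are visited in
this order. The root has index $1$. We identify siblings with their indices. The
ancestor at depth $i$ of a leaf $u$ is denoted by $u|i$. Two leaves
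\emph{diverge} at the first depth where their ancestors differ.

The children of each internal node are split into $n$ consecutive groups of equal
size. The groups are named by the subsets $S$ of $\{1,\dots,\chi\}$ of size
$\chi/2$. After the subtrees of a group $S$ have been traversed, the group
receives a uniformly random \emph{color} from the set $S$. Siblings $x<y$, in
groups $S$ and $S'$, are \emph{adjacent} if the color of $S$ is not in $S'$. In
particular, siblings whose groups have the same color are not adjacent.

Index the coordinates of $\R^r$ by $\Z_3\times\{1,\dots,h\}^2$. When a node $y$
at depth $i\ge1$ is first visited, it receives a vector $(p_y,q_y)$. If its parent
has index $y^-$, then $p_y$ is the unit vector at the coordinate
$\pi(y)=(i,y^-,y)$. For each coordinate we draw an independent variable
$\xi_y(\cdot)$ with density $1-|\xi|$ on $[-1,1]$, and we set
\[
q_y(\cdot)=
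\begin{cases}
4\,\xi_y(\cdot)&\text{at }(i+1,x,x')\text{, for }x<y\text{ and any }x',\\
1+B^{-2}\xi_y(\cdot)&\text{at }(i,x^-,x)\text{, for any }x^-
 \text{ and }x<y\text{ not adjacent to }y,\\
B^{-2}\xi_y(\cdot)&\text{elsewhere.}
\end{cases}
\]
For two nodes $x,y$, we write $\omega(x,y)=q_y(\pi(x))-q_x(\pi(y))$ for the value
of $\omega$ on their vectors. Note that $|\omega(x,y)|\le8$.

At a leaf $u$, let $\tilde w_u=\sum_iB^{-i}(p_{u|i},q_{u|i})$. Round this vector
to a nearest point $w\in\cW$, and choose a uniformly random type from $\cU_w$.
Different leaves are rounded to different points, so we denote this type by $u$
as well. If it is active, present $Z\lceil k_u^d/2\rceil$ cubes of side $s_u$,
where $Z$ is an arbitrarily large integer. Otherwise present nothing. The input
does not depend on the algorithm.

Define
\[
\gamma_u=\sum_{i<i'}B^{-i-i'}\omega(u|i,u|i'),\qquad
\tilde c_{uv}=\omega(\tilde w_u,\tilde w_v)+\gamma_u-\gamma_v .
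\]
Then
\begin{equation}\label{ideal}
c_{uv}+\gamma_u-\gamma_v=\tilde c_{uv}+O(\eps^4).
\end{equation}
Suppose that $u$ and $v$ diverge at depth $\ell$. The terms involving their
common ancestors cancel, and
\begin{equation}\label{expand}
\tilde c_{uv}=\sum_{i,i'\ge\ell}B^{-i-i'}\omega(u|i,v|i')
+\sum_{\ell\le i<i'}B^{-i-i'}\big(\omega(u|i,u|i')-\omega(v|i,v|i')\big).
\end{equation}
Let $x=u|\ell$ and $y=v|\ell$, where $x<y$. Let $x',y'$ be the ancestors of $u,v$
at depth $\ell+1$. By the definition of the vectors, and up to errors of at most
$2B^{-2}$:
\begin{itemize}
\item $\omega(x,y)$ is $0$ if $x,y$ are adjacent, and $1$ otherwise;
\item $\omega(x',y)$ is $4\xi_y(\pi(x'))$;
\item $\omega(x,y')$, $\omega(x,x')$ and $\omega(y,y')$ are zero.
\end{itemize}
So for an absolute constant $C_2\ge1$,
\begin{equation}\label{lead}
\big|\tilde c_{uv}-B^{-2\ell}\,\mathbf 1[x,y\text{ not adjacent}]
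-4B^{-2\ell-1}\xi_y(\pi(x'))\big|\le C_2B^{-2\ell-2},
\end{equation}
where the term with $x'$ is absent if $\ell=t$.

\begin{lemma}\label{opt}
Every input generated in this way satisfies $OPT\le Z(10\chi)^t$.
\end{lemma}

\begin{proof}
Consider the marked cubes of Lemma \ref{offline}, for all active leaves. Give a
cube of type $u$ with mark $z$ a signature that records two things for each
$1\le i\le t$: the color of the group of $u|i$, and the tenth of $[0,1)$ that
contains the fractional part of $(z-\gamma_u)B^{2i}/2$. Put the cubes of each
signature into one bin, at their given positions.

Suppose that cubes of types $u\ne v$ with marks $z,z'$ overlap and have the same
signature. Let $u,v$ diverge at depth $\ell$. Their ancestors at that depth have
the same color, so they are not adjacent. By Lemma \ref{offline}, \eqref{ideal}
and \eqref{lead},
\[
\tfrac14\le|(z'-\gamma_v)-(z-\gamma_u)|\,B^{2\ell}/2\le\tfrac34 ,
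\]
so the signatures differ, a contradiction. The packing is therefore valid. It
uses at most $(10\chi)^t$ bins, and $Z$ copies of it hold the input.
\end{proof}

\subsection{The analysis}

Fix a deterministic online algorithm, and fix the serial number of one of its
bins. For each leaf $u$, take the function of Lemma \ref{converse} for this bin
and translate it by $-\gamma_u$. We denote the translate by $F_u$. Lemma
\ref{converse} then holds with $c_{uv}+\gamma_u-\gamma_v$ in place of $c_{uv}$.
The essential point is that $F_u$ is determined once the cubes of type $u$ have
been packed.

Let $\psi_\rho$ be the uniform probability density on $[-\rho,\rho]$. For
nonnegative $G,G'$ and $\rho'\ge\rho$,
\begin{equation}\label{mono}
\|\psi_{\rho'}*G\|\le2\|\psi_\rho*G\|,\qquad
\ip G{\psi_{\rho'}*G'}\le8\,\|\psi_\rho*G\|\,\|\psi_\rho*G'\| .
\end{equation}
The first inequality follows by covering $[-\rho',\rho']$ with intervals of
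length $2\rho$. The second follows from the first and from
$\psi_{\rho'}\le2\psi_{\rho'}*\psi_{\rho'}$.

For a node $x$ at depth $i$, let $G_x$ be the average of $F_u$ over the leaves
below $x$. Let $\rho_i=B^{-2i-1}$ and $\Psi_x=\psi_{\rho_i}*G_x$. We will prove
that, for large $t$,
\begin{equation}\label{ind}
\E\|\Psi_x\|^2\le K^{2i-t}\qquad\text{for every node $x$ at depth $i$.}
\end{equation}
This is trivial for $i\ge t/2$. Let $1\le\ell\le t/2$, assume \eqref{ind} for all
depths $i\ge\ell$, and put $\cE=K^{2\ell-t}$. We first show that adjacent
siblings have almost orthogonal functions.

\begin{lemma}\label{edge}
Let $x<y$ be siblings at depth $\ell$, and let $\mathbf 1_{xy}$ be the indicator
that they are adjacent. Then
$\E[\mathbf 1_{xy}\ip{\Psi_x}{\Psi_y}]\le CK^5B^{-1/2}\cE$.
\end{lemma}

\begin{proof}
Let $U,V$ be the sets of leaves below $x,y$. Then $|U|=|V|\ge\eps^{-1/2}$. The
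\emph{past} consists of all random choices made before $y$ is visited. It
determines $\mathbf 1_{xy}$ and all $F_u$, $u\in U$, and it is independent of the
variables $\xi_y(\cdot)$. Below, expectations include an average over $v\in V$.
Let
\[
W_v=\avg_{u\in U}\tau_{\tilde c_{uv}}F_u,\qquad
W'_v=\avg_{u\in U}\tau_{c_{uv}+\gamma_u-\gamma_v}F_u .
\]

We will use the following observation. Let $u,u'\in U$ diverge at depth $\ell+i$.
The first component of $\tilde w_u-\tilde w_{u'}$ is at least $B^{-\ell-i}/2$ at
the coordinate $\pi(u|\ell+i)$. Hence, with all other variables fixed,
$\tilde c_{uv}-\tilde c_{u'v}$ is an affine function of
$\xi=\xi_y(\pi(u|\ell+i))$, with slope
\begin{equation}\label{slope}
\text{at least }B^{-2\ell-1}\text{ if }i=1,\qquad
\text{at least }B^{-2\ell-i-2}/2\text{ if }i\ge2 .
\end{equation}

Let $\delta_j=2C_2B^{-2\ell-2-j}$, and abbreviate $\psi_{\delta_j}$ to $\psi_j$.
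Let $J=O(t)$ be the least integer with $\delta_J\le\eps^3$. Define
$\kappa_0=\psi_0*\psi_0$, and
\[
\kappa_j=\psi_j*\psi_j-\psi_{j-1}*\psi_{j-1}
=(\psi_j+\psi_{j-1})*(\psi_j-\psi_{j-1})\qquad(1\le j\le J).
\]
Put $I_j=\E[\mathbf 1_{xy}\ip{F_v}{\kappa_j*W_v}]$. We show that the sum of all
$I_j$ is tiny, that $I_j$ is small for $j\ge1$, and that $I_0$ bounds the
quantity in the lemma.

\medskip\noindent\emph{The sum.}
We claim that $\E\|W'_v-\psi_J*\psi_J*W'_v\|^2=O(\eps^{1/2})$. Condition on the
past, and expand the square by Parseval's identity as an average over
$u,u'\in U$. The pairs with $u=u'$ contribute $O(\eps^{1/2})$. The frequencies
$|\lambda|\le\eps^{-2}$ contribute $O(\eps)$, since
$|1-\hat\psi_J(\lambda)^2|\le C\lambda^2\eps^6$. The frequencies
$|\lambda|>\Lambda$ contribute $O(1/T)$, by Lemma \ref{converse}(b). It remains
to show that, for $u\ne u'$ and $\eps^{-2}\le|\lambda|\le\Lambda$,
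\begin{equation}\label{decay}
\E\,[e(\lambda(c_{uv}-c_{u'v}))\mid\text{past}]=O(\eps).
\end{equation}

Let $\Delta$ be as in Lemma \ref{choice}(iv), with $w=w_v$. Let $\tilde\Delta$ be
the same expression with $\tilde w_v$ in place of $w_v$, so that
$\Delta=\tilde\Delta+O(\eps^9)$. Then $\tilde\Delta$ is affine in $\xi$. Its
slope is within $O(\eps^4)$ of the slope in \eqref{slope}, and so it is at least
$\eps$. Thus $|\Delta|<\eps^2$ has probability $O(\eps)$. By Lemma
\ref{choice}(iv), the left side of \eqref{decay} is
$\E\,\Xi(\lambda\Delta)+O(\eps)$.

If $|\lambda|\ge\eps^{-7}$, then $\Xi(\lambda\Delta)=O(\eps)$ whenever
$|\Delta|\ge\eps^2$. If $|\lambda|\le\eps^{-7}$, replace $\Delta$ by
$\tilde\Delta$, at a cost of $O(\eps^2)$. Integrating over $\xi$ first then gives
$\E\,\Xi(\lambda\tilde\Delta)=O(1/(|\lambda|\eps))=O(\eps)$. This proves
\eqref{decay} and the claim.

Lemma \ref{converse}(c) gives $\E\ip{F_v}{W'_v}=O(\eps^{1/4})$. By \eqref{ideal},
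$\|\psi_J*(W_v-W'_v)\|=O(\eps^4/\delta_J)=O(\eps)$. As
$\sum_j\kappa_j=\psi_J*\psi_J$, we conclude that
\begin{equation}\label{sum}
\sum_{j=0}^JI_j=O(\eps^{1/4}).
\end{equation}

\medskip\noindent\emph{The terms with $j\ge1$.}
We first show that, for every $v\in V$,
\begin{equation}\label{var}
\E\|(\psi_j-\psi_{j-1})*W_v\|^2\le CB^{-j}\cE+4\eps^{1/2}.
\end{equation}
Expand the square as an average over $u,u'\in U$. The pairs with $u=u'$ give at
most $4\eps^{1/2}$. The term of any other pair is an inner product of $F_u$ with
a convolution of $F_{u'}$. Its kernel is
$(\psi_j-\psi_{j-1})*(\psi_j-\psi_{j-1})$, translated by
$\pm(\tilde c_{uv}-\tilde c_{u'v})$. This kernel has integral zero, $L^1$ norm at
most $4$, and a support of length at most $4\delta_{j-1}$. By \eqref{expand}, the
support lies in $[-C\rho_\ell,C\rho_\ell]$.

Let $u,u'$ diverge at depth $\ell+i$, and let $s$ be the slope in \eqref{slope}.
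The density of $s\xi$ has Lipschitz constant $s^{-2}$. So after averaging over
$\xi$, the kernel is bounded by $C\delta_{j-1}\rho_\ell s^{-2}\psi_{C\rho_\ell}$.
The coefficient here is at most $CB^{-j}$ for $i=1$, and at most $CB^{2i+2-j}$
for $i\ge2$.

The pairs that diverge at depth $\ell+i$ lie below a common node at depth
$\ell+i-1$, and there are $h^{i-1}$ such nodes. By \eqref{mono} and \eqref{ind},
the pairs with $u\neq u'$ contribute at most
\[
CB^{-j}\cE\Big(1+\sum_{i\ge2}B^{2i+2}(K^2/h)^{i-1}\Big)\le CB^{-j}\cE .
\]
This proves \eqref{var}.

Now let $m=\min\{t,\ell+3j+2\}$, and let $v_0$ be the first leaf below $v|m$. By
\eqref{expand}, $|\tilde c_{uv}-\tilde c_{uv_0}|\le CB^{-2\ell-3j-3}$. The kernel
$\kappa_j$ has Lipschitz constant at most $\delta_j^{-2}$. If $x,y$ are adjacent,
\eqref{lead} shows that its translates by $\tilde c_{uv}$ and $\tilde c_{uv_0}$
are supported in $[-C\rho_\ell,C\rho_\ell]$. They differ pointwise by at most
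\[
CB^{-2\ell-3j-3}\,\delta_j^{-2}\rho_\ell\,\psi_{C\rho_\ell}
\le CB^{-j}\psi_{C\rho_\ell}.
\]
By \eqref{mono} and \eqref{ind}, replacing $W_v$ by $W_{v_0}$ changes $I_j$ by at
most $CB^{-j}\cE$. After this replacement, $I_j$ equals
\[
\E\big[\mathbf 1_{xy}
\ip{(\psi_j+\psi_{j-1})*G_{v|m}}{(\psi_j-\psi_{j-1})*W_{v_0}}\big].
\]
The first factor has mean square norm at most $16\min\{1,K^{6j+4}\cE\}$. For
$m<t$ this follows from \eqref{mono} and \eqref{ind}, because
$\delta_j\ge\rho_m$. For $m=t$ it is trivial. By \eqref{var} and the
Cauchy--Schwarz inequality,
\[
|I_j|\le CK^{3j+2}B^{-j/2}\cE+C\eps^{1/4}.
\]
Since $B\ge4K^6$, summing over $j$ and using \eqref{sum} gives
\begin{equation}\label{up}
I_0\le CK^5B^{-1/2}\cE+O(t\eps^{1/4}).
\end{equation}

\medskip\noindent\emph{The term with $j=0$.}
Let $\psi'=\psi_{\delta_0/2}$. Every translate of $\kappa_0$ by at most
$\delta_0/2$ is pointwise at least $\frac18\psi'*\psi'$. All $F_u$ are
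nonnegative, so \eqref{lead} gives
\[
I_0\ge\tfrac18\,\E[\mathbf 1_{xy}\ip{\psi'*G_y}{Y}],\qquad
Y=\avg_{x'}\tau_{4\rho_\ell\xi_y(\pi(x'))}\,\psi'*G_{x'},
\]
where $x'$ ranges over the children of $x$.

Given the past, the $h$ terms of $Y$ are independent. The conditional mean of $Y$
is $\bar Y=\varphi*\psi'*G_x$, where $\varphi$ is the density of $4\rho_\ell\xi$.
Since $\delta_0/2\ge\rho_{\ell+1}$, we may apply \eqref{mono} and \eqref{ind} to
the children of $x$ and of $y$. This gives $\E\|Y-\bar Y\|^2\le4K^2\cE/h$ and
$\E\|\psi'*G_y\|^2\le4K^2\cE$.

Moreover, $\varphi\ge1/(16\rho_\ell)$ on $[-3\rho_\ell,3\rho_\ell]$, and
$\delta_0\le\rho_\ell$. Hence
$\varphi*\psi'*\psi'\ge\frac18\psi_{\rho_\ell}*\psi_{\rho_\ell}$, and so
\[
I_0\ge\tfrac1{64}\,\E[\mathbf 1_{xy}\ip{\Psi_x}{\Psi_y}]-K^2\cE/\sqrt h .
\]
Compare this with \eqref{up}. As $\eps^{1/4}\le B^{-2t}$ and $\cE\ge K^{-t}$, the
lemma follows for large $t$.
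\end{proof}

\begin{lemma}\label{step}
Inequality \eqref{ind} holds at depth $\ell-1$.
\end{lemma}

\begin{proof}
Consider a node at depth $\ell-1$. For each group $S$ of its children, let
$\Phi_S$ be the average of $\Psi_x$ over the group. Then $\E\|\Phi_S\|^2\le\cE$.

Fix a group $S'$. For each earlier group $S$, let $\lambda_S=|S|/|S\setminus S'|$
if the color of $S$ is not in $S'$, and $\lambda_S=0$ otherwise. Then
$0\le\lambda_S\le\chi$ and $\E\lambda_S=1$. The color of $S$ is drawn after
$\Phi_S$ has been determined. So the terms $(1-\lambda_S)\Phi_S$ are martingale
differences, and
\[
\E\Big\|\sum_{S\text{ before }S'}(1-\lambda_S)\Phi_S\Big\|^2\le n\chi^2\cE .
\]
If $\lambda_S\neq0$, every child in $S$ is adjacent to every child in $S'$. By
Lemma \ref{edge}, $\E[\lambda_S\ip{\Phi_S}{\Phi_{S'}}]\le C\chi K^5B^{-1/2}\cE$.
Together these bounds give
\[
\E\Big\langle\Phi_{S'},\sum_{S\text{ before }S'}\Phi_S\Big\rangle
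\le\big(\chi\sqrt n+Cn\chi K^5B^{-1/2}\big)\cE .
\]
Sum over $S'$. By \eqref{chi} and the choice of $B$,
\[
\E\big\|\avg_S\Phi_S\big\|^2
\le\Big(\frac1n+\frac{2\chi}{\sqrt n}+C\chi K^5B^{-1/2}\Big)\cE
\le\frac\cE{4K^2}.
\]
By \eqref{mono}, the function $\Psi$ of the node has norm at most
$2\|\avg_S\Phi_S\|$. Its mean square norm is thus at most
$\cE/K^2=K^{2(\ell-1)-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By induction, \eqref{ind} holds at the root. Hence
$\E\avg_u\int F_u\le K^{-t/2}$, where the average is over all leaves. Define the
\emph{content} of a bin as the average, over all leaves $u$, of the load of $u$
in it. By Lemma \ref{converse}(a) and the Cauchy--Schwarz inequality, every fixed
bin of the algorithm has expected content at most $\sqrt3K^{-t/4}$.

Given the vectors of the nodes, each leaf is active independently with
probability $\Omega(1/\log N)=\Omega(1/t)$, by Lemma \ref{choice}(ii). So with
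probability at least $3/4$, an $\Omega(1/t)$ fraction of the leaves is active. In
that case the total content of all bins is at least $c_1Z/t$, for a constant
$c_1>0$. By Markov's inequality, the first $\lfloor c_1ZK^{t/4}/(7t)\rfloor$ bins
reach this total content with probability at most $1/4$. Therefore, with
probability at least $1/2$, the algorithm uses more bins than that.

The expected cost of every deterministic algorithm is thus $\Omega(ZK^{t/4}/t)$.
The same holds for a randomized algorithm, by averaging over its random choices.
So for every $Z$ there is an input on which the algorithm has this expected cost.
This input is nonempty, so its optimal cost is at least $Z/2$, and by Lemma
\ref{opt} it is at most $Z(10\chi)^t$. Let $Z$ tend to infinity. Since
$K=(10\chi)^5$, the competitive ratio is
\[
\Omega\big((10\chi)^{t/4}/t\big)
\]
in every dimension $d$ that satisfies \eqref{dim}.

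When $t$ increases by $2$, the number $T^3/(\mu\eta^2)$ changes by a bounded
factor, while $T$ tends to infinity. So every sufficiently large $d$ satisfies
\eqref{dim} for some even $t$. Since $d\le T^{O(1)}=h^{O(t)}$, we have
$t=\Omega(\log d)$. The numbers $\chi$ and $B$ are absolute constants, and the
theorem follows.
\end{proof}

\section{Summary}

We proved that the optimal competitive ratio of online hypercube packing is
polynomial in the dimension, even when the algorithm may use randomization and
any number of open bins. The input is drawn without observing the algorithm, and
all its sides are within a factor $1+o(1)$ of each other. We did not try to
optimize the exponent. Determining it remains open, and so does the question of
the smallest dimension in which the ratio exceeds $2$.

\end{document}
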